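\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lap}{\Delta}
\newcommand{\ep}{\epsilon}

\title{On conjugate points and non-diffractive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski and Wunsch showed that if the cone over an analytic manifold $Y$ does not diffract, then the geodesics of $Y$ are all $2\pi$-periodic. We give a short proof which needs no subanalytic geometry. The argument also shortens their classification in the case $\dim Y=2$, and it extends both results to smooth metrics.
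\end{abstract}

\maketitle

\section{Introduction}

Results from inverse scattering, such as those of Bl{\aa}sten--P\"aiv\"arinta--Sylvester \cite{BPS} and P\"aiv\"arinta--Salo--Vesalainen \cite{PSV}, show that a corner is hard to hide from waves of fixed frequency. Galkowski--Wunsch \cite{GW} asked when the tip of a cone can be hidden at high frequency, in the sense that a wave striking it acquires no new singularities. Their main theorem says that, for an analytic link, this forces the geodesic flow of the link to have period $2\pi$. The purpose of this note is to give a simpler proof of that theorem.

We begin with the definitions. Throughout, $(Y,h)$ is a closed, connected, smooth Riemannian manifold of dimension $n\geq1$, and geodesics have unit speed.

\begin{definition}
The \emph{cone} with link $Y$ is $C(Y)=[0,\infty)_x\times Y$, with the metric $dx^2+x^2h$ on $\{x>0\}$. We write $\Lap$ for the Friedrichs extension of its nonnegative Laplacian.
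\end{definition}

\begin{definition}[\cite{GW}]
The cone is \emph{non-diffractive} if, for each $t$, the singular support of the kernel of $e^{-it\sqrt{\Lap}}$ is the closure of the set of pairs of points joined by a geodesic of length $|t|$ in $\{x>0\}$.
\end{definition}

As in \cite{GW}, we pass to the link by means of the theory of Cheeger--Taylor \cite{CT}. Put
$$
\nu=\sqrt{\Lap_Y+\frac{(n-1)^2}{4}},\qquad \Sigma_y=\{\exp_y(\pi v)\colon v\in T_yY,\ |v|=1\}.
$$
Suppose that $y'\notin\Sigma_y$, $x,x'>0$ and $t=x+x'$. Near $((x',y'),(x,y))$ the kernel of $e^{-it\sqrt{\Lap}}$ is conormal to $\{x+x'=t\}$, and its principal symbol is a nonzero multiple of $(e^{-i\pi\nu}\delta_y)(y')$; see \cite[Corollary 2.3]{FW}. Such a pair of points is not a limit of pairs joined by geodesics of length $t$ in $\{x>0\}$, because these project to geodesics of $Y$ whose length $s<\pi$ satisfies $t^2=x^2+x'^2-2xx'\cos s$. A non-diffractive cone therefore satisfies
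\begin{equation}\label{support}
\supp e^{-i\pi\nu}\delta_y\subset\Sigma_y\quad\text{for all }y\in Y.
\end{equation}
We use no other consequence of the definition.

\begin{theorem}[Galkowski--Wunsch]\label{theorem:main}
If $Y$ is real analytic and $C(Y)$ is non-diffractive, then $\gamma(t+2\pi)=\gamma(t)$ for every geodesic $\gamma$ of $Y$ and every $t$.
\end{theorem}

The obstacle to using \eqref{support} is that the fronts $\Sigma_y$ can be very singular. In \cite{GW}, Hardt's stratification of analytic maps \cite{Ha} provides a smooth piece of the front in $Y\times Y$. There the kernel is a sum of derivatives of a delta function, so its wavefront set is symmetric under negation. This gives an open set of periodic geodesics, and analytic continuation gives the rest.

We keep from \cite{GW} the idea that singularities must arrive in opposite pairs, and the final continuation. However, we do not look for a smooth piece of the front. We ask instead whether some geodesic of length $\pi$ has non-conjugate endpoints. If so, it contributes to the kernel a power which blows up on both sides of its front, and only a geodesic arriving from the opposite direction can cancel this. If not, no information about the kernel is needed: the map $v\mapsto\exp_y(\pi v)$ collapses great spheres, and a great sphere through $v$ also passes through $-v$.

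The cancellation in the first case is possible only for odd $n$. This leads quickly to the classification of two-dimensional links, which was proved in \cite{GW} for analytic metrics and conjectured there for smooth ones.

\begin{theorem}\label{theorem:2d}
If $Y$ is a smooth surface and $C(Y)$ is non-diffractive, then $Y$ is isometric to $S^2$ or $\RP^2$ with the metric of constant curvature $1$.
\end{theorem}

In the last section, which is not needed for the two results above, we replace analytic continuation by a further geometric argument.

\begin{theorem}\label{theorem:smooth}
Theorem~\ref{theorem:main} holds for smooth $Y$.
\end{theorem}

\begin{remark}
Galkowski and Wunsch conjecture that the link of a non-diffractive cone is always a quotient of the unit sphere. We do not settle this for $n\geq3$.
\end{remark}

We write $SY$ for the unit tangent bundle and $\gamma_v$ for the geodesic with initial velocity $v\in SY$. A \emph{great $m$-sphere} is the unit sphere of an $(m+1)$-dimensional linear subspace of some $T_yY$.

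\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

Define
$$
\Theta\colon SY\to Y\times Y,\qquad \Theta(v)=(\gamma_v(0),\gamma_v(\pi)).
$$
It suffices to prove that
\begin{equation}\label{even}
\Theta(v)=\Theta(-v)
\end{equation}
for all $v$, since for $v=\dot\gamma(t)$ this says that $\gamma(t+\pi)=\gamma(t-\pi)$.

Let $R\subset SY$ be the open set of those $v$ for which $\gamma_v(0)$ and $\gamma_v(\pi)$ are not conjugate along $\gamma_v$. By the Gauss lemma, $R$ is the set where $d\Theta$ is injective. Neither of the following two lemmas uses analyticity.

\begin{lemma}\label{lemma:cancel}
If \eqref{support} holds and $R\neq\emptyset$, then $n$ is odd and \eqref{even} holds on $R$.
\end{lemma}

\begin{proof}
Let $v_0\in R\cap S_yY$ and define $E\colon S_yY\to Y$ by $E(v)=\gamma_v(\pi)$. Choose a smooth $f\colon Y\to\RR^{n-1}$ such that $f\circ E$ is a local diffeomorphism at $v_0$. By Sard's theorem, there are vectors $v_1$ arbitrarily close to $v_0$ for which $f(E(v_1))$ is a regular value of $f\circ E$. Fix one and put $z=E(v_1)$. Then $E^{-1}(z)$ is a finite subset $\{v_1,\dots,v_N\}$ of $R$.

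Inverting $\exp_y$ near $\pi v_j$ gives a geodesic from $y$ to each $w$ near $z$, of length $\ell_j(w)$, say. The gradients $\xi_j=\nabla\ell_j(z)=\dot\gamma_{v_j}(\pi)$ are distinct unit vectors, and $\Sigma_y=\bigcup_j\{\ell_j=\pi\}$ near $z$.

Now $e^{-i\pi\nu}$ is a classical elliptic Fourier integral operator of order $0$ associated to the time-$\pi$ geodesic flow \cite[Section 1]{DG}. Over a neighborhood of $z$, that flow carries $T^*_yY\setminus0$ to the positive multiples of the $d\ell_j$ on $\{\ell_j=\pi\}$. Thus, near $z$ and modulo a smooth function,
$$
(e^{-i\pi\nu}\delta_y)(w)=\sum_{j=1}^N\int_0^\infty e^{i\tau(\ell_j(w)-\pi)}a_j(w,\tau)\,d\tau,
$$
where the $a_j$ are classical elliptic symbols of order $(n-1)/2$. Set $p=(n+1)/2$. Since $\int_0^\infty e^{i\tau s}\tau^{p-1}\,d\tau$ is a nonzero multiple of $(s+i0)^{-p}$, there are constants $c_j\neq0$ such that
$$
(e^{-i\pi\nu}\delta_y)(w)=\sum_{j=1}^N(c_j+o(1))\,(\ell_j(w)-\pi+i0)^{-p}\quad\text{as }w\to z,\ w\notin\Sigma_y.
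$$
The left side is zero by \eqref{support}. Take $w=\exp_z(\ep X)$, multiply by $\ep^p$ and let $\ep\downarrow0$. This gives
\begin{equation}\label{powers}
\sum_{j=1}^N c_j\,(\langle\xi_j,X\rangle+i0)^{-p}=0
\end{equation}
for every $X\in T_zY$ which is orthogonal to none of the $\xi_j$.

Choose $X_0\perp\xi_1$ which is orthogonal to no $\xi_j$ other than $\pm\xi_1$. Put $X=X_0\pm s\xi_1$ in \eqref{powers} and let $s\downarrow0$. The first term blows up, while the terms with $\xi_j\neq\pm\xi_1$ stay bounded. Hence $\xi_k=-\xi_1$ for some $k$, and the two choices of sign give
$$
c_1+e^{-i\pi p}c_k=0,\qquad e^{-i\pi p}c_1+c_k=0.
$$
So $e^{-2\pi ip}=1$, and $n$ is odd.

Because $\xi_k=-\xi_1$, the geodesic $\gamma_{v_1}$ continues past $z$ by running backwards along $\gamma_{v_k}$, and so $\gamma_{v_1}(2\pi)=y$. Letting $v_1\to v_0$, we conclude that $\gamma_v(2\pi)=\gamma_v(0)$ for every $v\in R$. As $R$ is open, $\gamma_v(t+2\pi)=\gamma_v(t)$ for small $t$, and hence for all $t$. The case $t=-\pi$ is \eqref{even}.
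\end{proof}

The next lemma is a form of the classical fact that a conic Lagrangian whose projection has constant rank is locally a conormal bundle \cite[Section 3.7]{Du}. The orthogonality in its proof is also used in \cite[Section 2]{GW}. Great spheres of this kind are familiar from Blaschke manifolds \cite[Chapter 5]{Be}, and appear under a curvature bound in \cite[Section 1.3]{SSW}.

\begin{lemma}\label{lemma:sphere}
If $\Theta$ has constant rank $r$ near $v$, then its level set through $v$ coincides near $v$ with a great $m$-sphere, where $m=2n-1-r$.
\end{lemma}

\begin{proof}
Let $\Theta(v)=(y,z)$. Near $v$, the level set is an $m$-dimensional submanifold $L$ of $S_yY$. By the constant rank theorem, the image of $d\Theta_u$ is the same $r$-dimensional subspace $W\subset T_yY\oplus T_zY$ for all $u\in L$. The geodesics defining $\Theta$ all have the same length, so the first variation formula gives $(-u,\dot\gamma_u(\pi))\in W^\perp$. Thus $L$ lies in the projection $V$ of $W^\perp$ to $T_yY$. Since $\dim V\leq 2n-r=m+1$, the unit sphere of $V$ has dimension $m$ and contains $L$ as an open subset.
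\end{proof}

Now let $Y$ be analytic. If $R\neq\emptyset$, then \eqref{even} holds on a nonempty open set by Lemma~\ref{lemma:cancel}. If $R=\emptyset$, let $v$ lie in the open set where $\Theta$ has maximal rank. Lemma~\ref{lemma:sphere} applies with $m\geq1$, so $\Theta$ is constant on an open piece of a connected great sphere through $v$. Being analytic, it is constant on the whole sphere, which contains $-v$. Thus \eqref{even} again holds on a nonempty open set.

For $n\geq2$ the manifold $SY$ is connected, so \eqref{even} holds everywhere by analyticity. For $n=1$ we already have $R=SY$. \qed

\section{Proof of Theorem~\ref{theorem:2d}}

We use two results which also enter the proof in \cite{GW}.
\begin{enumerate}
\item[(a)] Suppose that the geodesic flow of a closed connected manifold has period $T$, and let $\alpha$ be the number of conjugate times in $(0,T]$ along a geodesic, counted with multiplicity. If $\lambda_j^2$ are the Laplace eigenvalues, then the distance from $\lambda_j$ to $\frac{2\pi}{T}(\ZZ+\frac{\alpha}{4})$ tends to zero \cite[Section 3]{DG}, \cite[Corollaire 1.2]{Co}.
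\item[(b)] A smooth metric on $\RP^2$ whose geodesics are all closed has constant curvature (Pries \cite{Pr}; see also \cite{LS}).
\end{enumerate}
The exclusion of one-dimensional fronts and the reduction to a multiplication operator follow the plan of \cite[Section 3]{GW}. The saving comes from evaluating that operator on constants, which makes Zelditch's theorem on maximally degenerate Laplacians \cite{Ze} unnecessary.

Since $n=2$ is even, Lemma~\ref{lemma:cancel} gives $R=\emptyset$. The map $v\mapsto\gamma_v(\pi)$ therefore has zero derivative on each circle $S_yY$, and takes a single value $\sigma(y)$ there. The map $\sigma$ is smooth, and
$$
\sigma(\gamma(t))=\gamma(t+\pi)=\gamma(t-\pi)
$$
for every geodesic $\gamma$. Hence $\sigma$ is an isometry and $\sigma^2$ is the identity. If $\sigma$ had a fixed point without being the identity, some unit vector $v$ at that point would satisfy $d\sigma(v)=-v$. Then $\gamma_v(\pi+t)=\gamma_v(-t)$, which forces $\dot\gamma_v(\pi/2)=0$, a contradiction. Thus $Z=Y/\sigma$ is a smooth closed surface, and its geodesic flow has period $\pi$.

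By \eqref{support}, the operator $\sigma^*e^{-i\pi\nu}$ does not enlarge supports. Being bounded on $L^2$, it is multiplication by a function. Since $\nu$ acts on constants as $1/2$, that function is $e^{-i\pi/2}$. Applying this to $\sigma$-invariant eigenfunctions, we obtain
\begin{equation}\label{spectrum}
\sqrt{\lambda^2+\tfrac14}\in\tfrac12+2\ZZ\quad\text{for every eigenvalue $\lambda^2$ of }\Lap_Z.
\end{equation}

Comparing \eqref{spectrum} with (a) for $T=\pi$ shows that $\alpha$ is odd. Along a geodesic of $Z$, let $e$ be a parallel unit normal, and let $\varphi e$ be the Jacobi field with $\varphi(0)=0$, $\varphi'(0)=1$. This field is $\pi$-periodic, so $\varphi(\pi)=0$ and $\varphi'(\pi)e(\pi)=e(0)$. As $\varphi$ has an odd number of zeros in $(0,\pi]$, all simple, we have $\varphi'(\pi)<0$. Hence $e(\pi)=-e(0)$, and $Z$ is not orientable. Its universal cover is compact, since no geodesic there minimizes beyond time $\pi$. So $Z$ is diffeomorphic to $\RP^2$.

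By (b), $Z$ has constant curvature $k^2$ for some $k>0$. Its geodesics have minimal period $\pi/k$, so $k$ is an integer. Its eigenvalues are $k^2q(q+1)$ with $q\geq0$ even, and \eqref{spectrum} shows that
$$
4k^2q(q+1)+1=\big(k(2q+1)\big)^2-(k^2-1)
$$
is a perfect square for all such $q$. The gaps between consecutive squares tend to infinity, so $k=1$. Finally, $Y$ is either $Z$ or its connected double cover. \qed

\section{Proof of Theorem~\ref{theorem:smooth}}

We keep the notation of Section~\ref{section:main} and put $\Theta_\pm(v)=\Theta(\pm v)$. Let $A$ be the closure of the interior of $\{\Theta_+=\Theta_-\}$, and suppose for contradiction that $D=SY\setminus A$ is nonempty. We have $D=-D$, and $D\cap R=\emptyset$ by Lemma~\ref{lemma:cancel}. So the maps $\Theta_\pm$ have the same maximal rank $r$ on $D$, and $m=2n-1-r\geq1$.

Choose a smooth $f\colon Y\times Y\to\RR^r$ such that $f\circ\Theta$ is a submersion on a nonempty open set $O\subset D$. By Sard's theorem, $c=f(\Theta(v))$ is a regular value of $f\circ\Theta$ on $SY$ for a dense set of $v\in O$. We will prove \eqref{even} for each such $v$. This gives $O\subset A$, the desired contradiction.

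The sets $M_\pm=(f\circ\Theta_\pm)^{-1}(c)$ are compact $m$-dimensional submanifolds of $SY$. The maps $\Theta_\pm$ and their differentials agree on $A$. Hence $M_+\cap A=M_-\cap A$, and the two manifolds are tangent at every point of this set. Near a point of $M_\pm\cap D$, the map $\Theta_\pm$ has constant rank $r$, so its level set through that point is open in $M_\pm$. By Lemma~\ref{lemma:sphere}, $M_\pm$ there coincides locally with a great $m$-sphere. A great sphere is determined by one of its points and its tangent space at that point. We deduce:
\begin{enumerate}
\item[$(*)$] If $B\subset D$ is a connected open subset of a great $m$-sphere and $M_\pm$ is tangent to $B$ at some point, then $B\subset M_\pm$ and $\Theta_\pm$ is constant on $B$.
\end{enumerate}
Indeed, the points of tangency form an open and closed subset of $B$.

Let $G$ be the great $m$-sphere tangent to $M_+$ at $v$. If $G\subset D$, then \eqref{even} follows from $(*)$, since $-v\in G$. Otherwise let $\rho$ be a point of $G\cap A$ nearest to $v$, and let $B$ be the open ball in $G$ with center $v$ and with $\rho\in\partial B$. Its radius is at most $\pi/2$, since $A=-A$. By $(*)$, $\overline B$ is a smoothly bounded domain in $M_+$ on which $\Theta_+$ is constant. In particular $G$, $M_+$ and $M_-$ are all tangent at $\rho$.

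Take a smooth curve $\beta$ in $M_-$ with $\beta(0)=\rho$ whose initial velocity is the inward normal to $\partial B$ in $G$. For small $t>0$, if $\beta(t)$ lies in $M_+$ or in $G$, then it lies in $B$. It follows that $\beta(t)\in D$ for small $t>0$, because $M_-\cap A\subset M_+\setminus B$. The great $m$-sphere tangent to $M_-$ at $\beta(t)$ is therefore independent of $t$, and letting $t\downarrow0$ shows that it is $G$. Thus $\beta(t)\in B$, and $(*)$ shows that $\Theta_-$ is also constant on $\overline B$. Hence
$$
\Theta_+(v)=\Theta_+(\rho)=\Theta_-(\rho)=\Theta_-(v),
$$
which is \eqref{even}. \qed

\end{document}
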